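\documentclass[leqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\uapp}{u^\eps_{\rm app}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

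\title[Multiphase geometric optics by local averaging]{Multiphase
geometric optics for nonlinear Schr\"odinger equations: a short proof
by local averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carles, Dumas and Sparber
which justifies multiphase weakly nonlinear geometric optics for
Schr\"odinger equations, with an error $\cO(\eps)$ in the Wiener
algebra. We average the nonlinearity along the free flow, over times
of order $\eps$, against a band-limited kernel. The WKB approximation
solves the averaged equation exactly on the torus, and up to
$\cO(\eps)$ on Euclidean space. A translation in time then compares
the averaged equation with the original one. There is no non-resonant
remainder to estimate and no integration by parts, and one of the
original regularity hypotheses turns out to be unnecessary.
\end{abstract}
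\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Motivation}
High-frequency wave trains crossing in a weakly nonlinear dispersive
medium exchange energy through resonances, and may create new wave
trains. A standard model for this wave mixing is
\begin{equation}\label{eq:nls}
  i\eps\partial_t u^\eps+\frac{\eps^2}{2}\Delta u^\eps
  =\lambda\eps f(u^\eps)\quad;\quad u^\eps(0,x)=u_0^\eps(x),
\end{equation}
where $f(u)=|u|^{2\sigma}u$, $\sigma\in\N^*$, $\lambda\in\R$ and
$0<\eps\le1$. R.~Carles, E.~Dumas and C.~Sparber \cite{CDS10} proved
that if $u_0^\eps$ is a superposition of modulated plane waves of
wavelength $\cO(\eps)$, then the resonant interactions alone determine
$u^\eps$ up to $\cO(\eps)$. Our purpose is to give a simpler proof of
this result.

\subsection{A formal computation}
\label{sec:formal}
Let $n=2\sigma+1$. For $\bk=(k_1,\dots,k_n)\in(\R^d)^n$, set
\begin{equation*}
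  K(\bk)=\sum_{p=1}^n(-1)^{p+1}k_p\quad;\quad
  Q(\bk)=|K(\bk)|^2-\sum_{p=1}^n(-1)^{p+1}|k_p|^2.
\end{equation*}
From the plane waves $e^{ik_p\cdot x/\eps}$, the nonlinearity produces
$e^{iK(\bk)\cdot x/\eps}$, and the interaction is \emph{resonant} if
$Q(\bk)=0$. Denote $U^\eps(t)=e^{i\eps t\Delta/2}$. Given a kernel
$\rho$ on $\R$, we consider the \emph{averaged nonlinearity}
\begin{equation}\label{eq:feps}
  f^\eps(u)=\int_\R\rho(s)\,U^\eps(-\eps s)
  f\bigl(U^\eps(\eps s)u\bigr)\,ds.
\end{equation}
Since $U^\eps(\eps s)$ multiplies $e^{ik\cdot x/\eps}$ by
$e^{-is|k|^2/2}$, passing from $f$ to $f^\eps$ multiplies each
interaction by $\chi(Q(\bk))$, where
\begin{equation}\label{eq:chi}
  \chi(q)=\int_\R\rho(s)e^{isq/2}\,ds.
\end{equation}
Suppose that, on the wave vectors at hand, the non-zero values of $Q$
stay away from zero. We can then choose a smooth bump function $\chi$
such that $\chi(Q)$ is \emph{exactly} the indicator function of the
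resonances. For this choice, geometric optics amounts to replacing $f$
with $f^\eps$. On the other hand, once the free flow is filtered out,
\eqref{eq:feps} only shifts the time variable of the vector field by
$\eps s$, and such a shift moves the solution by $\cO(\eps|s|)$.

\subsection{Mathematical setting and main result}
\label{sec:setting}
Let $x\in\M$, where $\M=\R^d$ or $\M=\T^d=(\R/2\pi\Z)^d$, $d\ge1$. On
the torus, we always suppose $1/\eps\in\N^*$. The Wiener algebra
$W=W(\M)$ consists of the functions
\begin{equation*}
  u(x)=\int_{\R^d}\widehat u(\xi)e^{i\xi\cdot x}d\xi,
  \quad\text{resp.}\quad
  u(x)=\sum_{\xi\in\Z^d}\widehat u(\xi)e^{i\xi\cdot x},
\end{equation*}
with $\widehat u$ in $L^1(\R^d)$, resp.\ $\ell^1(\Z^d)$, and $\|u\|_W$
is the norm of $\widehat u$ in that space. (On $\R^d$, this differs
from the norm used in \cite{CDS10} by a constant factor.)

Let $(\kappa_j)_{j\in J}$ be a finite or countable family of distinct
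vectors of $\R^d$, belonging to $\Z^d$ if $\M=\T^d$. For
$\ell\in J^n$, we write
$\bka_\ell=(\kappa_{\ell_1},\dots,\kappa_{\ell_n})$. The family is
taken to be stable under resonant interaction: every $\ell\in J^n$
such that $Q(\bka_\ell)=0$ belongs to one of the disjoint sets
\begin{equation*}
  I_j=\{\ell\in J^n\ ;\ Q(\bka_\ell)=0,\ K(\bka_\ell)=\kappa_j\},
  \quad j\in J.
\end{equation*}
Any initial family is completed to a stable one by adding,
inductively, the vectors created by resonance, with zero initial
amplitudes. The approximate solution is
\begin{equation}\label{eq:uapp}
  \uapp(t,x)=\sum_{j\in J}a_j(t,x)e^{i\phi_j(t,x)/\eps}\quad;\quad
  \phi_j(t,x)=\kappa_j\cdot x-\frac t2|\kappa_j|^2,
\end{equation}
where the profiles, which are independent of $x$ if $\M=\T^d$, solve
\begin{equation}\label{eq:profiles}
\begin{gathered}
  \partial_ta_j+\kappa_j\cdot\nabla a_j=-i\lambda\cN_j(a)\quad;\quad
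  a_j(0)=\alpha_j,\\
  \cN_j(a)=\sum_{\ell\in I_j}
  a_{\ell_1}\overline a_{\ell_2}a_{\ell_3}\cdots a_{\ell_n}.
\end{gathered}
\end{equation}
Evolution equations are always understood in integral (Duhamel) form.
Let $E$ be the space of families of profiles such that
$\|a\|_E=\sum_j\|a_j\|_W<\infty$.

\begin{assumption}\label{as:gap}
There is $c>0$ such that, for each $\ell\in J^n$, either
$Q(\bka_\ell)=0$ or $|Q(\bka_\ell)|\ge c$.
\end{assumption}

For integer wave vectors, this holds with $c=1$.

\begin{assumption}\label{as:moment}
We have $\alpha\in E$. If $\M=\R^d$, we also have
\begin{equation*}
  \sum_{j\in J}\bigl(|\kappa_j|\,\|\alpha_j\|_W
  +\|\Delta\alpha_j\|_W\bigr)<\infty.
\end{equation*}
\end{assumption}

\begin{theorem}\label{theo:main}
Let $\sigma\in\N^*$ and $\M=\T^d$ or $\R^d$. Under
Assumptions~\ref{as:gap} and~\ref{as:moment}, let $T>0$ be any time
such that \eqref{eq:profiles} has a solution $a\in C([0,T];E)$.
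Suppose that $u_0^\eps\in W$ satisfies
\begin{equation*}
  \|u_0^\eps-\uapp(0)\|_W\le C_0\eps,
\end{equation*}
with $C_0$ independent of $\eps$. Then there exist $\eps_0,C>0$ such
that for $0<\eps\le\eps_0$, \eqref{eq:nls} has a unique solution
$u^\eps\in C([0,T];W)$, and
\begin{equation*}
  \|u^\eps-\uapp\|_{L^\infty([0,T]\times\M)}\le
  \|u^\eps-\uapp\|_{L^\infty([0,T];W)}\le C\eps.
\end{equation*}
\end{theorem}

\begin{remark}
This contains the main result of \cite{CDS10} (Theorem~6.5 there),
whose hypotheses on $\R^d$ include both Assumption~\ref{as:moment} and
the mixed condition $\sum_j|\kappa_j|\,\|\nabla\alpha_j\|_W<\infty$.
The latter is a further restriction: it fails for the initial modes
$\kappa_j=(j^2,0,\dots,0)$, $\alpha_j(x)=j^{-4}e^{-|jx|^2}$, $j\ge1$,
to which Theorem~\ref{theo:main} applies. We do not consider the
variant sketched in the appendix of \cite{CDS10}, where
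Assumption~\ref{as:gap} is traded for a Diophantine condition and
higher moments.
\end{remark}

The proof in \cite{CDS10} collects the non-resonant products
$a_{\ell_1}\overline a_{\ell_2}\cdots a_{\ell_n}$ in a remainder, which
becomes small only after integration in time. Each product is
integrated by parts in Duhamel's formula, with one lemma for $\T^d$
and another for $\R^d$ (Lemmas~5.6 and~5.7 there). The resulting time
and space derivatives of the products are then summed over $\ell$
(Lemma~6.4), which relies on the propagation of a hierarchy of
weighted derivatives of the profiles (Proposition~5.12). The same
argument is used on the torus in \cite{CaKa}, and we know of no
simpler one in the literature. For related results, see
\cite{GMS,CDS12} (other models) and \cite{CaKa,ShLu} (second order
expansions in the cubic case).

In the proof below, the non-resonant remainder, the two oscillatory
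integral lemmas and the summation of their bounds all disappear, and
no product of profiles is differentiated. On the torus, what remains
is the computation of \S\ref{sec:formal}, a change of variable, and
Gronwall's lemma. On $\R^d$, we need in addition a single moment of
the profiles and one application of the mean value theorem.

The individual tools are not new. Wiener algebras were brought to
geometric optics in \cite{JMR} (see also \cite{CoLa}), and we use them
as in \cite{CDS10}. Filtering by the free group is the method of
\cite{Schochet}; see \cite{JKW} for its use in Krylov--Bogolyubov
averaging. The comparison of a differential equation with its local
time average goes back to W.~Eckhaus, see \cite[\S4.2]{SVM}. Averages
of the form \eqref{eq:feps}, with kernels compactly supported in time,
are used in numerical analysis and fluid mechanics, where they retain
near-resonant interactions \cite{HaWi,PHW,SeWi}. In particular,
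Proposition~\ref{prop:average} below is a Banach space version of
\cite[Lemma~4.2.8]{SVM} and \cite[Lemma~1]{PHW}; we prove it in full.
Kernels whose Fourier transform is supported in a spectral gap are
familiar from M.~Hastings' quasi-adiabatic continuation, see
\cite{BMNS}. What we add is the observation that such a kernel turns
the WKB approximation into a solution of the averaged equation
(Proposition~\ref{prop:consistency}), together with
Lemma~\ref{lem:symbol}, which removes the mixed condition.

\subsection{Structure of the paper}
In \S\ref{sec:framework}, we compare \eqref{eq:nls} with the averaged
equation. The two estimates of \S\ref{sec:euclid} are needed on $\R^d$
only. Theorem~\ref{theo:main} is proved in \S\ref{sec:justif}. None of
the results quoted above is used in the proof.

\section{Analytical framework}
\label{sec:framework}

\subsection{The filtered equation}
\label{sec:filtered}
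By definition, $W$ is a Banach space and
$\|u\|_{L^\infty}\le\|u\|_W=\|\overline u\|_W$. Young's inequality
gives $\|uv\|_W\le\|u\|_W\|v\|_W$. Since $U^\eps(t)$ multiplies
$\widehat u(\xi)$ by $e^{-i\eps t|\xi|^2/2}$, it defines a strongly
continuous group of isometries of $W$. In terms of
$y(t)=U^\eps(-t)u^\eps(t)$, \eqref{eq:nls} reads
\begin{equation}\label{eq:ode}
  y(t)=u_0^\eps+\int_0^tF(\tau,y(\tau))\,d\tau\quad;\quad
  F(t,y)=-i\lambda U^\eps(-t)f\bigl(U^\eps(t)y\bigr).
\end{equation}
The map $F$ is continuous on $\R\times W$. On each ball of $W$, it is
bounded and Lipschitz in $y$, uniformly in $t\in\R$ and in $\eps$. By
the Cauchy--Lipschitz theorem, \eqref{eq:ode} has a unique local
solution, which can be continued as long as it stays bounded.

Similarly, since the sets $I_j$ are disjoint,
$a\mapsto(\cN_j(a))_{j\in J}$ is bounded and Lipschitz on the balls of
$E$, a space on which the transport group acts by isometries. So a
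time $T$ as in Theorem~\ref{theo:main} exists for every $\alpha\in E$.

\subsection{Comparison with the averaged equation}
Let $\rho$ be a Schwartz function on $\R$ with $\int\rho=1$, and
define $f^\eps:W\to W$ by \eqref{eq:feps}. Phases and resonances play
no role in the next statement.

\begin{proposition}\label{prop:average}
Let $R,T>0$. There exist $\eps_0,C>0$, depending only on $R$, $T$,
$\rho$, $\lambda$ and $\sigma$, with the following property. Let
$0<\eps\le\eps_0$, and let $z\in C([0,T];W)$ and
$r\in L^\infty([0,T];W)$, both of norm at most $R$, satisfy
\begin{equation}\label{eq:averaged}
  i\partial_tz+\frac\eps2\Delta z=\lambda f^\eps(z)+\eps r.
\end{equation}
If $\|u_0^\eps-z(0)\|_W\le R\eps$, then the solution of \eqref{eq:nls}
exists on $[0,T]$, and $\|u^\eps-z\|_{L^\infty([0,T];W)}\le C\eps$.
\end{proposition}

\begin{proof}
Let $M$ be a bound and $L$ a Lipschitz constant for $F(t,\cdot)$ on
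the ball $\{\|y\|_W\le R+1\}$. By \eqref{eq:feps} and
\eqref{eq:averaged}, $v(t)=U^\eps(-t)z(t)$ satisfies
\begin{equation}\label{eq:v}
  v(t)=z(0)+\int_\R\rho(s)\int_0^tF(\tau+\eps s,v(\tau))\,d\tau\,ds
  -i\eps\int_0^tU^\eps(-\tau)r(\tau)\,d\tau.
\end{equation}
Hence $v$ is Lipschitz in time, with constant
$\Lambda=M\|\rho\|_{L^1}+R$. Extend it by $v(0)$ for $t<0$ and by
$v(T)$ for $t>T$. For $h\in\R$ and $t\in[0,T]$, we have
\begin{equation*}
  \int_0^tF(\tau+h,v(\tau))\,d\tau
  =\int_h^{t+h}F(\tau,v(\tau-h))\,d\tau.
\end{equation*}
On the right hand side, replacing $v(\tau-h)$ with $v(\tau)$ costs at
most $TL\Lambda|h|$, and moving the endpoints back to $0$ and $t$
costs at most $2M|h|$. We use this in \eqref{eq:v} with $h=\eps s$.
Since $\int\rho=1$, we obtain
\begin{equation*}
  \Bigl\|v(t)-u_0^\eps-\int_0^tF(\tau,v(\tau))\,d\tau\Bigr\|_W
  \le C_1\eps,
\end{equation*}
with $C_1=R(1+T)+(TL\Lambda+2M)\int|s\rho(s)|\,ds$. Now subtract
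\eqref{eq:ode}. On any interval $[0,t_*]\subset[0,T]$ on which $y$
exists and $\|y-v\|_W\le1$,
\begin{equation*}
  \|y(t)-v(t)\|_W\le C_1\eps+L\int_0^t\|y(\tau)-v(\tau)\|_W\,d\tau,
\end{equation*}
so $\|y-v\|_W\le C_1e^{LT}\eps$ there, by Gronwall's lemma. Choose
$\eps_0\le1$ such that $C_1e^{LT}\eps_0\le1/2$. By continuity,
$\|y-v\|_W$ never reaches $1$, so $y$ exists and obeys this bound on
all of $[0,T]$. Finally, $\|u^\eps-z\|_W=\|y-v\|_W$.
\end{proof}

\section{Two estimates in the Euclidean case}
\label{sec:euclid}

In this section, $\M=\R^d$. We use the weight
$w(\kappa,\xi)=1+|\kappa|+|\xi|^2$.

\subsection{A moment of the profiles}

\begin{lemma}\label{lem:moment}
Let $a\in C([0,T];E)$ solve \eqref{eq:profiles}. Under
Assumption~\ref{as:moment},
\begin{equation*}
  m(t):=\sum_{j\in J}\int_{\R^d}
  w(\kappa_j,\xi)\,|\widehat a_j(t,\xi)|\,d\xi
\end{equation*}
is bounded on $[0,T]$.
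\end{lemma}

\begin{proof}
Assumption~\ref{as:moment} states that $m(0)<\infty$. For $N\ge1$,
define $m_N$ like $m$, with the bounded weight $w_N=\min(w,N)$. For
$\ell\in I_j$ and $\bxi=(\xi_1,\dots,\xi_n)$, we have
$\kappa_j=K(\bka_\ell)$ and $|K(\bxi)|^2\le n\sum_p|\xi_p|^2$, so
\begin{equation*}
  w_N\bigl(\kappa_j,K(\bxi)\bigr)
  \le n\sum_{p=1}^nw_N(\kappa_{\ell_p},\xi_p).
\end{equation*}
Let $A=\|a\|_{L^\infty([0,T];E)}$. Since the sets $I_j$ are disjoint,
\begin{align*}
  \sum_j\int w_N(\kappa_j,\xi)\,|\widehat{\cN_j(a)}(\xi)|\,d\xi
  &\le\sum_j\sum_{\ell\in I_j}\int w_N\bigl(\kappa_j,K(\bxi)\bigr)
  \prod_{p=1}^n|\widehat a_{\ell_p}(\xi_p)|\,d\bxi\\
  &\le n^2A^{n-1}m_N.
\end{align*}
Translations preserve the modulus of the Fourier transform, so
\eqref{eq:profiles} yields
\begin{equation*}
  m_N(t)\le m(0)+|\lambda|n^2A^{n-1}\int_0^tm_N(\tau)\,d\tau.
\end{equation*}
Apply Gronwall's lemma, and let $N\to\infty$.
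\end{proof}

\subsection{Perturbation of the wave vectors}
On $\R^d$, the modulation turns the wave vector $\kappa_j$ into
$\kappa_j+\eps\xi$. We estimate the effect on $\chi(Q)$.

\begin{lemma}\label{lem:symbol}
Let $\chi\in C^1(\R)$ be supported in $[-c,c]$. There exists $C$ such
that for all $\bk,\bxi\in(\R^d)^n$ and $0<\eps\le1$,
\begin{equation*}
  \bigl|\chi(Q(\bk+\eps\bxi))-\chi(Q(\bk))\bigr|
  \le C\eps\prod_{p=1}^nw(k_p,\xi_p).
\end{equation*}
\end{lemma}

\begin{proof}
We have $\nabla_{k_p}Q=2(-1)^{p+1}(K-k_p)$. If $p$ is odd, then
$|K-k_p|\le\sum_{q\ne p}|k_q|$. If $p$ is even and $|Q|\le c$, the
definition of $Q$ gives
\begin{equation*}
  |K|^2+|k_p|^2\le Q+\sum_{q\text{ odd}}|k_q|^2
  \le c+\sum_{q\ne p}|k_q|^2.
\end{equation*}
Since $\chi'(Q)=0$ for $|Q|>c$, we obtain in both cases, on all of
$(\R^d)^n$,
\begin{equation*}
  |\nabla_{k_p}(\chi\circ Q)(\bk)|
  \le C'\Bigl(1+\sum_{q\ne p}|k_q|\Bigr).
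\end{equation*}
By the mean value theorem, the difference to be estimated is at most
\begin{equation*}
  C'\eps\sum_{p=1}^n|\xi_p|
  \Bigl(1+\sum_{q\ne p}\bigl(|k_q|+|\xi_q|\bigr)\Bigr)
  \le nC'\eps\prod_{p=1}^n\bigl(1+|k_p|+|\xi_p|\bigr),
\end{equation*}
and $1+|k|+|\xi|\le2w(k,\xi)$.
\end{proof}

\section{Justification of the multiphase WKB approximation}
\label{sec:justif}

\subsection{The equation solved by the approximate solution}
With $c$ given by Assumption~\ref{as:gap}, fix $\chi\in C^\infty(\R)$
supported in $[-c/2,c/2]$, with $\chi(0)=1$, and set
\begin{equation*}
  \rho(s)=\frac1{4\pi}\int_\R\chi(q)e^{-isq/2}\,dq.
\end{equation*}
Then $\rho$ is a Schwartz function, \eqref{eq:chi} holds by Fourier
inversion, and $\int\rho=\chi(0)=1$. Assumption~\ref{as:gap} is used
only through the identity
\begin{equation}\label{eq:indicator}
  \chi(Q(\bka_\ell))=
  \begin{cases}
    1&\text{if }\ell\in\bigcup_jI_j,\\
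    0&\text{for all other }\ell\in J^n.
  \end{cases}
\end{equation}

\begin{proposition}\label{prop:consistency}
Under the assumptions of Theorem~\ref{theo:main},
\begin{equation*}
  i\partial_t\uapp+\frac\eps2\Delta\uapp
  =\lambda f^\eps(\uapp)+\eps r^\eps,
\end{equation*}
where $r^\eps=0$ if $\M=\T^d$, and $r^\eps$ is bounded in
$L^\infty([0,T];W)$, uniformly in $0<\eps\le1$, if $\M=\R^d$.
\end{proposition}

\begin{proof}
From \eqref{eq:uapp} and \eqref{eq:profiles},
\begin{equation}\label{eq:wkb}
  i\partial_t\uapp+\frac\eps2\Delta\uapp
  =\lambda\sum_j\cN_j(a)e^{i\phi_j/\eps}
  +\frac\eps2\sum_je^{i\phi_j/\eps}\Delta a_j.
\end{equation}
The last sum vanishes on $\T^d$, and on $\R^d$ we have
$\sum_j\|\Delta a_j(t)\|_W\le m(t)$. Thus both series converge
absolutely in $L^1([0,T];W)$, by Lemma~\ref{lem:moment}. For each $j$,
the corresponding identity is a scalar linear differential equation at
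almost every frequency, so \eqref{eq:wkb} does hold in Duhamel form.

To treat the two geometries together, we agree that on $\T^d$, $d\xi$
is the unit mass at $\xi=0$ and $\widehat a_j(t,0)=a_j(t)$. Fix $t$,
and set $g_j(\xi)=\widehat a_j(t,\xi)e^{-it|\kappa_j|^2/(2\eps)}$, so
that
\begin{equation*}
  a_je^{i\phi_j/\eps}
  =\int g_j(\xi)e^{i(\kappa_j+\eps\xi)\cdot x/\eps}\,d\xi.
\end{equation*}
Expanding the product, we have
$f(\uapp)=\sum_{\ell\in J^n}\int G_\ell\,d\bxi$, where
\begin{equation*}
  G_\ell(\bxi,x)=g_{\ell_1}(\xi_1)\overline{g_{\ell_2}(\xi_2)}\cdots
  g_{\ell_n}(\xi_n)\,e^{iK(\bka_\ell+\eps\bxi)\cdot x/\eps}.
\end{equation*}
The expansion converges absolutely, since $a(t)\in E$. In
$U^\eps(-\eps s)f(U^\eps(\eps s)\uapp)$, the term $G_\ell$ is
multiplied by $e^{isQ(\bka_\ell+\eps\bxi)/2}$. Therefore, by Fubini's
theorem and \eqref{eq:chi},
\begin{equation}\label{eq:one}
  f^\eps(\uapp)=\sum_{\ell\in J^n}\int
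  \chi\bigl(Q(\bka_\ell+\eps\bxi)\bigr)\,G_\ell\,d\bxi.
\end{equation}
On the other hand,
$\phi_{\ell_1}-\phi_{\ell_2}+\dots+\phi_{\ell_n}=\phi_j$ for
$\ell\in I_j$, so \eqref{eq:indicator} gives
\begin{equation}\label{eq:two}
  \sum_j\cN_j(a)e^{i\phi_j/\eps}=\sum_{\ell\in J^n}\int
  \chi\bigl(Q(\bka_\ell)\bigr)\,G_\ell\,d\bxi.
\end{equation}
On $\T^d$, we have $\bxi=0$: \eqref{eq:one} and \eqref{eq:two}
coincide, and $r^\eps=0$. On $\R^d$, Lemma~\ref{lem:symbol} bounds the
$W$-norm of their difference by
\begin{equation*}
  C\eps\sum_{\ell\in J^n}\int\prod_{p=1}^n
  w(\kappa_{\ell_p},\xi_p)\,|g_{\ell_p}(\xi_p)|\,d\bxi=C\eps\,m(t)^n.
\end{equation*}
In view of \eqref{eq:wkb},
$\|r^\eps(t)\|_W\le\frac12m(t)+C|\lambda|m(t)^n$, which is bounded by
Lemma~\ref{lem:moment}.
\end{proof}

\subsection{Accuracy of the approximation}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Multiplication by $e^{i\phi_j/\eps}$ is an isometry of $W$, so
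$\uapp\in C([0,T];W)$ and $\|\uapp(t)\|_W\le\|a(t)\|_E$. By
Proposition~\ref{prop:consistency}, we may apply
Proposition~\ref{prop:average} to $z=\uapp$ and $r=r^\eps$, with some
$R\ge C_0$ independent of $\eps$. This gives the existence of $u^\eps$
on $[0,T]$ and the estimate in $W$, hence in $L^\infty$. Uniqueness
was noted in \S\ref{sec:filtered}.
\end{proof}

\begin{example}
Let $\M=\T$, $\sigma=1$, $J=\Z$, $\kappa_j=j$ and
$\alpha\in\ell^1(\Z)$. Then $Q(\bk)=2(k_2-k_1)(k_2-k_3)$, so
$\cN_j(a)=\bigl(2\sum_k|a_k|^2-|a_j|^2\bigr)a_j$, and
\eqref{eq:profiles} has the global solution
\begin{equation*}
  a_j(t)=\alpha_j\exp\Bigl(-i\lambda t
  \Bigl(2\sum_{k\in\Z}|\alpha_k|^2-|\alpha_j|^2\Bigr)\Bigr).
\end{equation*}
Theorem~\ref{theo:main} then applies for every $T>0$, and we recover
\cite[Theorem~1.1]{CDS10}.
\end{example}

\end{document}
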